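\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Polynomial Embeddings of Compact Real Varieties in Codimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth hypersurface $P=0$ in real affine $(n+1)$-space whose real locus has a compact component. We show that, if $H_n(X(\C);\F)$ has dimension at most one, then a diffeomorphism of $\R^{n+1}$ carries $P$ to a multiple of $x_0^2+\cdots+x_n^2-1$. It follows that the torus $\Sp^1\times\Sp^1$ has no polynomial embedding in $\R^3$, which answers a question of Freudenburg. More generally, spheres are the only compact homogeneous spaces, and the only manifolds with a good complexification, which occur as real affine hypersurfaces with these algebraic structures.
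\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\Sp^n$ be the real algebraic $n$-sphere. Freudenburg \cite{Fr} proved that all polynomial embeddings of $\Sp^1$ in $\R^2$ are equivalent, and raised two questions in higher dimension. The first concerns the uniqueness of embeddings of $\Sp^n$ in $\R^{n+1}$. The second is whether $\Sp^1\times\Sp^1$ embeds in $\R^3$ at all, that is, whether the ring of real trigonometric polynomials in two variables can be generated by three elements. Its complexification $\C[s^{\pm1},t^{\pm1}]$ is generated by $s$, $t$ and $(st)^{-1}$.

We show that the answer to the second question is negative, as a case of a result which holds in every dimension. For affine space, our main result, {\it Theorem\,\ref{main}}, reads as follows.
\begin{quote}
{\it Let $P\in\R[x_0,\dots,x_n]$, $n\ge1$, define a smooth hypersurface $X$. If $X(\R)$ has a compact component and $\dim H_n(X(\C);\F)\le 1$, then
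\[
P=a\,(f_0^2+\cdots+f_n^2-1)
\]
for some $a\in\R^*$ and some diffeomorphism $(f_0,\dots,f_n)$ of $\R^{n+1}$.}
\end{quote}
Nothing is assumed about the degree of $P$, its behavior at infinity, or the other homology groups of $X(\C)$. The hypotheses depend only on the abstract variety $X$. They hold whenever $X$ is a good complexification in the sense of Totaro \cite{To}, a class first studied by Kulkarni \cite{Ku}. We obtain the following consequences.
\begin{enumerate}
\item No product of two or more spheres of positive dimension has a polynomial embedding of codimension one. In particular, $(\Sp^1)^n$ embeds in $\R^{n+1}$ only for $n=1$.
\item A homogeneous space of a compact connected Lie group, with its natural algebraic structure, has a polynomial embedding of codimension one if and only if it is a sphere.
\item For every $n$, every polynomial embedding of $\Sp^n$ in $\R^{n+1}$ becomes standard, together with its defining equation, after a smooth change of coordinates.
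\end{enumerate}
Statement (3) settles the smooth version of the first question. It does not assert that the new coordinates can be chosen to be polynomials, as they can for $n=1$ by \cite{Fr}.

We know of no earlier obstruction which applies to a product of spheres. The usual lower bounds for the embedding dimension of a smooth affine variety come from characteristic classes (see \cite{BMS}), and these vanish here. The restrictions found in \cite{Ku,To} are satisfied by all compact homogeneous spaces. Invariants of real algebraic sets up to regular isomorphism, such as those of \cite{BK,Ban}, cannot be used either, because $\Sp^1\times\Sp^1$ is regularly isomorphic to a torus of revolution. This is recalled in {\it Section\,\ref{revolution}}, where we also show that the theorem fails for every $n\ge2$ if $\dim H_n(X(\C);\F)=2$ is allowed.

The proof considers all fibers of $P$. The hypothesis on $H_n$ leaves room for only one vanishing cycle of top degree away from the zero fiber, and the extremum of $P$ inside the compact component accounts for it. We show that a second one would be needed if the real level sets escaped to infinity, if they met another critical point, or if the extremum were degenerate.

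Several of the tools have precedents. The decomposition in {\it Lemma\,\ref{count}} is standard; see \cite{Bro,NN}. The chain in {\it Proposition\,\ref{critical}} is a variant of the real canonical cycle which Barlet \cite{Bar} attaches to an isolated singularity; see also Jeddi \cite{Je}. We detect it by Gaussian damping, as in the theory of the FBI transform \cite{Sj}. Restricting equivariant classes to real points, as in {\it Proposition\,\ref{escape}}, is a familiar device in real algebraic geometry; see \cite{BW}. The use of the monodromy of a volume function in {\it Proposition\,\ref{morse}} goes back to Newton's lemma on ovals; see \cite{AV}.
\medskip

\noindent{\bf Notation and Terminology.}
An $\R$-variety $X$ is a reduced affine scheme of finite type over $\R$ and of pure dimension. Its coordinate ring is $\R[X]$. The sets $X(\R)\subset X(\C)$ carry the Euclidean topology, and {\bf smooth} means smooth at all complex points. As in \cite{Fr}, a {\bf polynomial embedding} of $X$ in $\R^m$ is a closed immersion $X\to\A^m_{\R}$, or equivalently a choice of $m$ generators of the $\R$-algebra $\R[X]$.

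A smooth $\R$-variety $X$ is a {\bf good complexification} if $X(\R)$ is compact and connected, and the inclusion $X(\R)\to X(\C)$ is a homotopy equivalence. A space is {\bf $\F$-acyclic} if it has the homology of a point with coefficients in $\F=\Z/2$. Sheaf cohomology with compact supports is denoted $H^*_c$.

\section{Preliminary Results}

In this section, $Y$ is a smooth $\R$-variety of dimension $N=n+1\ge2$ such that $M=Y(\C)$ is connected, and $P\in\R[Y]$ is nonconstant. For $S\subset\C$ and $c\in\C$, put $M_S=P^{-1}(S)$ and $M_c=P^{-1}(c)$. We assume that $dP\ne0$ at every point of $M_0$. Thus $P=0$ defines a smooth $\R$-variety $X$ with $X(\C)=M_0$.

Fix generators $z_1,\dots,z_m$ of $\R[Y]$. For $p\in Y(\R)$, define:
\[
\rho_p=\sum_{l=1}^m\bigl(z_l-z_l(p)\bigr)^2\in\R[Y]
\]
On $Y(\R)$, this function is positive away from $p$ and has a nondegenerate minimum at $p$.

\subsection{Vanishing Homology}

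There is a finite set $B\subset\C$, containing $0$ and all critical values of $P$, such that $P$ is a locally trivial fibration over $\C\setminus B$ (\cite{Ve}, Cor.\,5.1). Given $b\in\C$, let $D_b$ be an open disc centered at $b$ with $D_b\cap B\subset\{b\}$, and let $c\in D_b\setminus\{b\}$. For a field $k$, define:
\[
V_i(b;k)=H_i(M_{D_b},M_c;k)\quad{\rm and}\quad \mu(b;k)=\dim V_N(b;k)
\]
Up to isomorphism these spaces do not depend on the choices, and they vanish for $b\notin B$. The pair $(M_{D_b},M_c)$ is semialgebraic, so its integral homology is finitely generated. By the universal coefficient theorem:
\begin{equation}\label{uct}
\mu(b;\Q)\le\mu(b;\F)<\infty
\end{equation}

\begin{lemma}\label{count} Let $k$ be a field.
\begin{itemize}
\item[(a)] $V_i(b;k)=0$ for $i>N$.
\item[(b)] If $D\subset\C$ is open and convex, and $E\subset D\setminus B$ is open and contractible, then $H_i(M_D,M_E;k)\cong\bigoplus_{b\in B\cap D}V_i(b;k)$ for all $i$.
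\item[(c)] $\sum_{b\ne0}\mu(b;k)\le\dim H_N(M;k)+\dim H_n(M_0;k)$.
\end{itemize}
\end{lemma}

\begin{proof} We omit $k$ from the notation.

(a) The manifolds $M_{D_b}$ and $M_c$ are Stein, of dimensions $N$ and $N-1$. A Stein manifold has no homology above its complex dimension \cite{AF}. Now use the exact sequence of the pair.

(b) Choose $c\in E$. The inclusion $M_c\to M_E$ is a homotopy equivalence. Take small disjoint closed discs about the points of $B\cap D$, and join them to $c$ by arcs which meet only at $c$. Then $D$ deformation retracts onto the union $T$ of the discs and arcs. Since $P$ is a fibration off $B$, the inclusion $M_T\to M_D$ induces an isomorphism in homology. By excision, $H_i(M_T,M_c)$ is the direct sum of the spaces $V_i(b)$.

(c) Apply the same argument to $\C\setminus\{0\}$, replacing the disc about $0$ by its boundary circle. The part of $M$ over this circle is a mapping torus of $M_c$. It contributes the summand $H_N(M_c\times[0,1],M_c\times\{0,1\})\cong H_n(M_c)$. Therefore:
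\[
H_N(M\setminus M_0,M_c)\cong H_n(M_c)\oplus\bigoplus_{b\ne0}V_N(b)
\]
The exact sequence $H_N(M\setminus M_0)\to H_N(M\setminus M_0,M_c)\to H_n(M_c)$ now gives $\sum_{b\ne0}\mu(b)\le\dim H_N(M\setminus M_0)$. Finally, $M_0$ is a closed complex submanifold of codimension one, so the Thom isomorphism gives an exact sequence:
\[
H_n(M_0)\cong H_{N+1}(M,M\setminus M_0)\longrightarrow H_N(M\setminus M_0)\longrightarrow H_N(M)\qedhere
\]
\end{proof}

\subsection{Compact Critical Sets}

The critical points of $P$ on $Y(\R)$ form a real algebraic set. Its connected components will be called {\bf critical components}. There are finitely many of them, and $P$ is constant on each. In the next result, the complex critical locus may have any dimension.

\begin{proposition}\label{critical} Assume that $Y(\R)$ is orientable, and let $b\in\R$. The number of compact critical components on which $P=b$ is at most $\mu(b;\Q)$.
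\end{proposition}

\begin{proof} Let $Z_1,\dots,Z_r$ be these components, and choose $p_j\in Z_j$. Let $D=D_b$, and let $D^+$ be its open upper half. Choose disjoint compact $N$-dimensional submanifolds with boundary $K_j\subset Y(\R)\cap M_D$ such that $K_j$ contains $Z_j$ in its interior and contains no other critical point.

The function $\im P$ on $M$ vanishes on $\partial K_j$ and has no critical point there. Move $\partial K_j$ along the gradient flow of $\im P$, for some Riemannian metric on $M$, during a time interval $[0,\varepsilon]$. Let $C_j$ be the cylinder swept out. For small $\varepsilon>0$, each $C_j$ lies in $M_D$, and:
\[
\im P\ge0\quad{\rm and}\quad\re\rho_{p_l}>0\quad{\rm on}\ C_j\qquad(1\le j,l\le r)
\]
Orient $Y(\R)$, and regard $\Gamma_j=K_j\cup C_j$ as a smooth singular $N$-chain. Its boundary lies in $M_{D^+}$. By {\it Lemma\,\ref{count}}(b), it suffices to show that the classes of $\Gamma_1,\dots,\Gamma_r$ in $H_N(M_D,M_{D^+};\Q)$ are linearly independent.

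Suppose that $\sum a_j[\Gamma_j]=0$ with, say, $a_1\ne0$. Then $\sum a_j\Gamma_j$ differs by the boundary of a smooth chain from a smooth chain $\Gamma'$ in $M_{D^+}$. The support of $\Gamma'$ is compact, so there exists $\lambda>0$ such that $\lambda|\rho_{p_1}|<\im P$ on it. Define:
\[
\varphi=i(P-b)-\lambda\rho_{p_1}\,,\quad{\rm so\ that}\quad\re\varphi=-\im P-\lambda\re\rho_{p_1}
\]
Then $\re\varphi<0$ on $\Gamma'$, on every $C_j$, and on every $K_j\setminus\{p_1\}$.

Since $Y$ is affine, it has a regular $N$-form $\Omega$ which is nonzero at $p_1$. For each $\tau>0$, the form $e^{\tau\varphi}\Omega$ is holomorphic of top degree, hence closed. By Stokes' theorem:
\[
\sum_j a_j\int_{\Gamma_j}e^{\tau\varphi}\Omega=\int_{\Gamma'}e^{\tau\varphi}\Omega
\]
Let $U\subset K_1$ be a small open coordinate ball about $p_1$. Apart from the integral over $U$, every part of this identity is an integral over a compact set on which $\re\varphi<0$. So there exists $\delta>0$ such that:
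\begin{equation}\label{decay}
\int_Ue^{\tau\varphi}\Omega=O(e^{-\delta\tau})\qquad(\tau\to\infty)
\end{equation}

Since $p_1$ is a critical point of $P$, simultaneous diagonalization of two quadratic forms gives coordinates $y_0,\dots,y_n$ on $U$, centered at $p_1$, in which
\[
\rho_{p_1}=|y|^2+O(|y|^3)\,,\quad P-b=\sum_l q_ly_l^2+O(|y|^3)\,,\quad\Omega=h(y)\,dy
\]
with $q_l\in\R$ and $h(0)\ne0$. If $U$ is small enough, then $\re\varphi\le-\lambda|y|^2/2$ on $U$. Substitute $y=x/\sqrt{\tau}$. By dominated convergence:
\[
\lim_{\tau\to\infty}\tau^{N/2}\int_Ue^{\tau\varphi}\Omega
=h(0)\prod_l\int_{\R}e^{-(\lambda-iq_l)x^2}dx
=h(0)\prod_l\sqrt{\frac{\pi}{\lambda-iq_l}}\ne0
\]
This contradicts (\ref{decay}).
\end{proof}

\subsection{Compact Level Sets}

The next result shows that a compact component of a real fiber cannot escape to infinity unless there is vanishing homology in degree $N$. This is the reason for working with $\F$.

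\begin{proposition}\label{escape} Let $\Sigma$ be a compact component of $X(\R)$, and let $c>0$. Assume that $\mu(b;\F)=0$ for all $b\in(0,c]$. Then the connected component of
\[
F=\{x\in Y(\R)\,:\,0\le P(x)\le c\}
\]
which contains $\Sigma$ is compact, and its intersection with $X(\R)$ is $\Sigma$.
\end{proposition}

\begin{proof} All coefficients are in $\F$. Let $J=(0,c]$, and let $D$ be the open rectangle $0<\re t<c+\varepsilon$, $|\im t|<\varepsilon$, where $\varepsilon$ is so small that $D\cap B\subset J$. Then $J$ is closed in $D$, and $D\setminus J$ is contractible. Poincar\'e--Alexander duality in the $2N$-manifold $M_D$ and {\it Lemma\,\ref{count}}(b) give:
\[
H^i_c(M_J)\cong H_{2N-i}(M_D,M_{D\setminus J})\cong\bigoplus_{b\in B\cap J}V_{2N-i}(b;\F)
\]
This vanishes for $i<N$ by {\it Lemma\,\ref{count}}(a), and for $i=N$ by hypothesis.

Given a locally closed set $S\subset M$ which is stable under conjugation, let $\widehat S$ be the quotient of $S\times\Sp^n(\R)$ by the free involution $(z,v)\mapsto(\bar z,-v)$. It is a fiber bundle over $\RP^n$ with fiber $S$. The Leray spectral sequence with compact supports shows that $H^i_c(\widehat{M_J})=0$ for $i\le N=n+1$. Since $\widehat{M_0}$ is closed in $\widehat{M_{[0,c]}}$ with complement $\widehat{M_J}$, the restriction map
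\begin{equation}\label{onto}
H^n_c(\widehat{M_{[0,c]}})\longrightarrow H^n_c(\widehat{M_0})
\end{equation}
is surjective.

Now $\widehat\Sigma=\Sigma\times\RP^n$ is a compact submanifold of codimension $n$ in $\widehat{M_0}$. Choose a tubular neighborhood of it which is disjoint from $(X(\R)\setminus\Sigma)\times\RP^n$. Let $\theta\in H^n_c(\widehat{M_0})$ be its Thom class, extended by zero. At a point $x\in\Sigma$, the normal space of $\Sigma$ in $M_0$ is $iT_x\Sigma$, and conjugation acts on it by $-1$. Over $\{x\}\times\RP^n$, the normal bundle of $\widehat\Sigma$ is therefore the sum of $n$ copies of the tautological line bundle. The restriction of $\theta$ to $\{x\}\times\RP^n$ is the top Stiefel--Whitney class of this sum, which is the nonzero element of $H^n(\RP^n)$. For $x\in X(\R)\setminus\Sigma$, the restriction is zero.

Lift $\theta$ to a class $\theta'$ by (\ref{onto}), and restrict $\theta'$ to the closed subset $\widehat F=F\times\RP^n$. Its K\"unneth component in $H^0_c(F)\otimes H^n(\RP^n)$ is a locally constant function $f:F\to\F$ with compact support. The value $f(x)$ is the evaluation of $\theta'$ on $\{x\}\times\RP^n$. Thus $f^{-1}(1)$ is a compact open subset of $F$ whose intersection with $X(\R)$ is $\Sigma$. It contains the component of $F$ through $\Sigma$ as a closed subset.
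\end{proof}

\subsection{Isolated Minima}

We use the regularity theorem for periods (\cite{De}, Thm.\,II.7.9) in the following form. Let $\eta$ be a regular $n$-form on $M$, and let $\sigma(t)\in H_n(M_{b+t};\Q)$ be a multivalued family of classes, defined for small $t\ne0$ by parallel transport. Then $\int_{\sigma(t)}\eta$ is holomorphic in $t$, and in every sector at $t=0$ it is bounded by a power of $|t|$.

\begin{proposition}\label{morse} Assume that $H_N(M;\Q)=0$, and that $P:Y(\R)\to\R$ is proper and attains its minimum $b$ at exactly one point $p$. If $\mu(b;\Q)\le1$, then the Hessian of $P$ at $p$ is nondegenerate.
\end{proposition}

\begin{proof} The compact sets $W_t=\{x\in Y(\R):P(x)\le b+t\}$ shrink to $p$ as $t\to0^+$. For small $t>0$, they are manifolds with boundary, contained in an oriented coordinate neighborhood of $p$.

For $c\in D_b\setminus\{b\}$, let $\Lambda_c$ be the kernel of $H_n(M_c;\Q)\to H_n(M_{D_b};\Q)$. These spaces form a local system on $D_b\setminus\{b\}$. Each is a quotient of $V_N(b;\Q)$, so the rank is at most one. The monodromy is an automorphism of the lattice of integral classes, so it equals $\pm1$. The classes $[\partial W_t]\in\Lambda_{b+t}$ form a parallel family for $t>0$. By the regularity theorem, there exists $e\in\{0,\frac12\}$ such that, for every regular $n$-form $\eta$,
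\begin{equation}\label{period}
\int_{W_t}d\eta=\int_{\partial W_t}\eta=t^e\,h_\eta(t)
\end{equation}
with $h_\eta$ meromorphic at $0$. Note that $e$ does not depend on $\eta$.

Since $H^N(M;\C)=0$, every regular $N$-form on $M$ is the differential of a regular $n$-form \cite{Gr}. Choose a real regular $N$-form $\Omega$ which is positive at $p$. For integers $j\ge0$, define:
\[
m_j(t)=\int_{W_t}\rho_p^{\,j}\,\Omega
\]
These functions are positive for small $t>0$. By (\ref{period}), $m_j(t)\sim a_jt^{\alpha_j}$ as $t\to0^+$, where $a_j>0$ and $\alpha_j\in e+\Z$. Since $W_t$ shrinks to $p$, both $m_0(t)$ and $m_{j+1}(t)/m_j(t)$ tend to zero. Hence $\alpha_0>0$ and $\alpha_{j+1}>\alpha_j$. The differences $\alpha_{j+1}-\alpha_j$ are integers, so $\alpha_j\ge j$ for all $j$.

Suppose that the Hessian is degenerate. Choose coordinates $(y_0,y')$ centered at $p$ such that the $y_0$-axis lies in its kernel. Near $p$ we then have $P-b\le C(|y_0|^3+|y'|^2)$ and $\rho_p\ge y_0^2/C$ for some $C>0$. So there exists $\kappa>0$ such that, for small $t$, the set $W_t$ contains the box:
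\[
|y_0|\le\kappa t^{1/3}\,,\quad|y'|\le\kappa t^{1/2}
\]
Integration over this box gives $m_j(t)\ge c_j\,t^{(2j+1)/3+n/2}$ for some $c_j>0$. Therefore
\[
j\le\alpha_j\le\frac{2j+1}{3}+\frac n2
\]
for all $j$, which is false when $j$ is large.
\end{proof}

\section{Main Result}

The ambient variety in the following theorem may be $\A^{n+1}_{\R}$, or any other real form of $\C^{n+1}$.

\begin{theorem}\label{main} Let $Y$ be a smooth $\R$-variety of dimension $n+1\ge2$ such that $Y(\C)$ is $\F$-acyclic. Let $P\in\R[Y]$ have no complex critical point on the hypersurface $X$ defined by $P=0$. Assume that:
\begin{enumerate}
\item $X(\R)$ has a compact connected component;
\item $\dim H_n(X(\C);\F)\le1$.
\end{enumerate}
Then there exist $a\in\R^*$ and a diffeomorphism $(f_0,\dots,f_n):Y(\R)\to\R^{n+1}$ such that
\[
P=a\,(f_0^2+\cdots+f_n^2-1)
\]
on $Y(\R)$. In particular, $X(\R)$ is diffeomorphic to the standard $n$-sphere.
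\end{theorem}

The proof occupies the next three subsections. We keep the notation of {\it Section\,2}.

\subsection{The Inside}

By Smith theory (\cite{Bre}, Ch.\,III), the fixed locus $Y(\R)$ of conjugation is $\F$-acyclic. In particular, it is connected and orientable.

Let $\Sigma$ be a compact component of $X(\R)$. Since $H_1(Y(\R);\F)=0$, the hypersurface $\Sigma$ divides $Y(\R)$ into two connected manifolds with boundary $\Sigma$. Since $[\Sigma]=0$ in $H_n(Y(\R);\F)$, one of them is compact. Call it $W$. The function $P$ changes sign across $\Sigma$. Replacing $P$ by $-P$ if necessary, we may assume that, near $\Sigma$, it is negative on the side of $W$.

Let $b_0<0$ be the minimum of $P$ on $W$, and let $Z$ be the critical component through a point where it is attained. Since $Z$ does not meet $\Sigma$, it lies in $W$ and is compact. By {\it Prop.\,\ref{critical}}, $\mu(b_0;\Q)\ge1$. On the other hand, {\it Lemma\,\ref{count}}(c) gives $\sum_{b\ne0}\mu(b;\F)\le1$. By (\ref{uct}), it follows that:
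\begin{equation}\label{budget}
\mu(b_0;\Q)=1\quad{\rm and}\quad\mu(b;\Q)=\mu(b;\F)=0\quad{\rm for}\ b\notin\{0,b_0\}
\end{equation}
There is no critical point at level $0$. Applying {\it Prop.\,\ref{critical}} at every other level, we conclude:
\begin{equation}\label{only}
Z\ \text{is the only compact critical component.}
\end{equation}

If $P$ had a positive value on $W$, its maximum on $W$ would give a second compact critical component. So $P\le0$ on $W$. A zero of $P$ in the interior of $W$ would then be a critical point at level $0$. Therefore, $P<0$ on $W\setminus\Sigma$.

\subsection{The Outside}

For $c>0$, let $L_c$ be the component of $\{x\in Y(\R):0\le P(x)\le c\}$ which contains $\Sigma$. By (\ref{budget}) and {\it Prop.\,\ref{escape}}, $L_c$ is compact and $L_c\cap X(\R)=\Sigma$. A critical component which met $L_c$ would be contained in $L_c$, and so would be compact, contrary to (\ref{only}). Hence $P$ has no critical point on $L_c$. The normalized gradient flow of $P$ then identifies $L_c$ with $\Sigma\times[0,c]$, in such a way that $P$ is the second projection. In particular, for $c'>c$ the set $L_{c'}\cap\{P\le c\}$ is connected, and so equals $L_c$.

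Let $R$ be the union of $W$ and all the sets $L_c$. For every $c>0$, the set $R\cap\{P\le c\}=W\cup L_c$ is compact. So $R$ is closed in $Y(\R)$. It is also open: a point of $W$ has a neighborhood in $W\cup L_1$, and a point of $L_c\setminus\Sigma$ has a neighborhood in $L_{c+1}$. Since $Y(\R)$ is connected, $R=Y(\R)$.

Therefore, $P$ is proper on $Y(\R)$, its minimum is $b_0$, and $X(\R)=\Sigma$.

\subsection{The Critical Point}

Since $P$ is proper, every critical component is compact. By (\ref{only}), $Z$ is the whole critical locus of $P$ on $Y(\R)$, and so it is the whole real level set $P=b_0$. For $c>b_0$, the gradient flow shows that the compact set $\{P\le c\}$ is a deformation retract of $Y(\R)$, and hence is $\F$-acyclic. The intersection of these sets is $Z$. By the continuity of \v{C}ech cohomology, and since $Z$ is triangulable, $Z$ is $\F$-acyclic.

However, a compact real algebraic set of dimension $d$ has a nonzero fundamental class in $H_d(\,\cdot\,;\F)$ (\cite{BCR}, \S11.3). Therefore, $Z$ is a single point $p$. Since $M$ is $\F$-acyclic and has finitely generated homology, $H_N(M;\Q)=0$. By (\ref{budget}) and {\it Prop.\,\ref{morse}}, $p$ is a nondegenerate minimum.

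By the Morse lemma, there exist $\varepsilon>0$ and a diffeomorphism $\psi$ from $\{P\le b_0+\varepsilon\}$ onto the ball $|y|^2\le\varepsilon$ in $\R^{n+1}$ such that $P=b_0+|\psi|^2$. Using a partition of unity, choose a vector field $\xi$ on $Y(\R)\setminus\{p\}$ with $\xi P=1$ which corresponds under $\psi$ to the radial field $y/(2|y|^2)$. Since $P$ is proper, the flow $\Phi_t$ of $\xi$ is defined on the level $b_0+\varepsilon$ for all $t>-\varepsilon$, and it sweeps out $Y(\R)\setminus\{p\}$. The formula
\[
\psi(\Phi_t(x))=\sqrt{1+t/\varepsilon}\;\psi(x)\qquad(P(x)=b_0+\varepsilon)
\]
holds for $-\varepsilon<t\le0$. Using it as a definition for $t>0$, we extend $\psi$ to a diffeomorphism $Y(\R)\to\R^{n+1}$ with $P=b_0+|\psi|^2$. Take $a=-b_0$ and $(f_0,\dots,f_n)=\psi/\sqrt a$. This proves {\it Thm.\,\ref{main}}. \qed

\subsection{Consequences}

If a smooth $\R$-variety of dimension $n$ is embedded in $\A^{n+1}_{\R}$, then its ideal is generated by one polynomial $P$, and $dP$ is nonzero at all of its complex points. So {\it Thm.\,\ref{main}} applies to every polynomial embedding of codimension one of a variety satisfying hypotheses (1) and (2).

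\begin{corollary}\label{good} Let $X$ be a good complexification of dimension $n\ge1$. If $X$ has a polynomial embedding in $\R^{n+1}$, then $X(\R)$ is diffeomorphic to the $n$-sphere. Moreover, a diffeomorphism of $\R^{n+1}$ carries the defining polynomial to a multiple of $x_0^2+\cdots+x_n^2-1$.
\end{corollary}

\begin{proof} Since $X(\R)$ is a closed connected $n$-manifold, $H_n(X(\C);\F)\cong H_n(X(\R);\F)\cong\F$.
\end{proof}

The complex quadric $\Sp^n(\C)$ is diffeomorphic to the tangent bundle of $\Sp^n(\R)$, so $\Sp^n$ is a good complexification. This gives statement (3) of the introduction.

\begin{corollary}\label{products} Let $r\ge2$ and $n_1,\dots,n_r\ge1$, and put $n=n_1+\cdots+n_r$. Then $\Sp^{n_1}\times\cdots\times\Sp^{n_r}$ has no polynomial embedding in $\R^{n+1}$. In particular, $\Sp^1\times\Sp^1$ has no polynomial embedding in $\R^3$, and for $p,q\ge1$ the least number of generators of $\R[\Sp^p\times\Sp^q]$ is $p+q+2$.
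\end{corollary}

\begin{proof} The product is a good complexification. Its real locus has nonzero homology in degree $n_1$, where $0<n_1<n$, so it is not a sphere.
\end{proof}

Let $G$ be a compact connected Lie group and $H$ a closed subgroup. The natural algebraic structure on $G/H$ is given by the algebra $\R[G/H]$ of continuous real functions whose $G$-translates span a finite-dimensional space.

\begin{corollary}\label{homogeneous} Let $n=\dim G/H\ge1$. The algebra $\R[G/H]$ can be generated by $n+1$ elements if and only if $G/H$ is diffeomorphic to a sphere. In particular, $U(1)$ and $SU(2)$ are the only nontrivial compact connected Lie groups with a polynomial embedding of codimension one.
\end{corollary}

\begin{proof} The spectrum of $\R[G/H]$ is a good complexification of $G/H$, with complex locus $G_{\C}/H_{\C}$; see \cite{Ku,To}. So necessity follows from {\it Cor.\,\ref{good}}.

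Conversely, by the classification of Montgomery, Samelson and Borel, a transitive action of $G$ on the $n$-sphere is equivalent to an orthogonal action on $\Sp^n(\R)$ (\cite{Bes}, 7.13). Then $\R[\Sp^n]$ is a dense invariant subspace of $\R[G/H]$. The isotypic components of $\R[G/H]$ are finite-dimensional, so the two algebras are equal. Finally, a compact Lie group diffeomorphic to a sphere of positive dimension is $U(1)$ or $SU(2)$.
\end{proof}

The paper \cite{Fr} studies real forms of embeddings of $\C^*$ in $\C^2$. In that language, we have the following.

\begin{corollary} Let $n\ge2$. For every closed algebraic embedding of $(\C^*)^n$ in $\C^{n+1}$, the real structure $(t_1,\dots,t_n)\mapsto(1/\bar t_1,\dots,1/\bar t_n)$ fails to extend to an algebraic real structure on $\C^{n+1}$.
\end{corollary}

\begin{proof} An extension would define a real form $Y$ of $\C^{n+1}$. Conjugation would multiply an irreducible equation $P$ of the torus by a constant of modulus one, so after rescaling, $P\in\R[Y]$. The hypersurface $P=0$ in $Y$ would be $(\Sp^1)^n$, contrary to {\it Thm.\,\ref{main}}.
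\end{proof}

\section{A Remark on Hypersurfaces of Revolution}\label{revolution}

Let $p,q\ge1$ and $n=p+q$. Use coordinates $(u,v)$ on $\A^{p+1}\times\A^q$, and write $u\cdot u$ for the sum of the squares of the entries of $u$. Write the points of $\Sp^q$ as $(s,v)$, where $s^2+v\cdot v=1$. The polynomial map
\[
\Sp^p\times\Sp^q\to\A^{n+1}_{\R}\,,\quad(x,(s,v))\mapsto((2+s)x,v)
\]
identifies the real locus with a hypersurface of revolution. Its inverse is given by:
\[
s=\frac{u\cdot u+v\cdot v-5}{4}\,,\qquad x=\frac{4u}{u\cdot u+v\cdot v+3}
\]
The denominator has no real zero, so this is a regular isomorphism of real algebraic sets. By {\it Cor.\,\ref{products}}, no choice of polynomial map can avoid such a denominator.

A similar hypersurface shows that the bound in {\it Thm.\,\ref{main}} is sharp.

\begin{proposition} The hypersurface $X\subset\A^{n+1}_{\R}$ defined by $(u\cdot u-2)^2+v\cdot v=1$ is smooth, $X(\R)$ is diffeomorphic to $\Sp^p(\R)\times\Sp^q(\R)$, and $\dim H_n(X(\C);\F)=2$.
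\end{proposition}

\begin{proof} The critical values of the left side are $0$ and $4$, so $X$ is smooth. The required diffeomorphism is $(x,(s,v))\mapsto(\sqrt{2+s}\,x,v)$. In terms of $s=u\cdot u-2$, the complex locus is given by:
\[
u\cdot u=s+2\,,\quad v\cdot v=(1+s)(1-s)
\]
Cover the $s$-plane by the three convex sets:
\[
\re s<-\tfrac54\,,\qquad-\tfrac74<\re s<\tfrac12\,,\qquad\re s>-\tfrac12
\]
On each of them, exactly one of $s+2$, $1+s$, $1-s$ has a zero. Rescale $u$ and $v$ by holomorphic square roots of the other two. The corresponding part of $X(\C)$ becomes the product of a complex sphere and a star-shaped open set.

Write $S^d=\Sp^d(\R)$. The three parts are homotopy equivalent to $S^{q-1}$, $S^p$ and $S^p$. The two nonempty overlaps are homotopy equivalent to $S^p\times S^{q-1}$, and the inclusions correspond to the projections. Hence $X(\C)$ is homotopy equivalent to the union of the join $S^{q-1}*S^p=S^n$ and $S^p\times S^q$, glued along $S^p\times\{{\rm point}\}$. The Mayer--Vietoris sequence gives $\dim H_n(X(\C);\F)=2$.
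\end{proof}

The other hypotheses of {\it Thm.\,\ref{main}} are also needed. The hypersurface $x_0\cdots x_n=1$ satisfies (2) but has no compact real component. The variety $\Sp^p\times\Sp^q$ satisfies (1) and (2), and is a hypersurface in $\Sp^{n+1}$, whose complex locus is not acyclic.
\medskip

\noindent{\bf Question.} By {\it Cor.\,\ref{products}}, the least $m$ for which $(\Sp^1)^n$ has a polynomial embedding in $\R^m$ satisfies $n+2\le m\le2n$ when $n\ge2$. What is its value for $n\ge3$?

\end{document}
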